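\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\begin{center}
{\LARGE\bf Chern--Weil Formula for Bundles with\\[2mm] Bounded Curvature off a Divisor}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that all Chern forms of an acceptable Hermitian bundle represent the parabolic Chern classes of its prolongation, for arbitrary real weights. The Poincar\'e metric can be replaced by any K\"ahler metric of full volume. We also show that the extension theorem of Cornalba--Griffiths, Simpson and Mochizuki holds whenever the curvature is bounded by a K\"ahler form whose potential has zero Lelong numbers.
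\end{abstract}

\section{Introduction}

Mumford \cite{Mu} proved in 1977 that the Chern forms of a {\em good} metric, which is singular along a normal crossing divisor, represent the Chern classes of the extended bundle. Goodness consists of three bounds: on the metric, on its connection form, and on its curvature. Cattani--Kaplan--Schmid \cite{CKS} and Koll\'ar \cite{K} reached the same conclusion for Hodge metrics with unipotent local monodromy, using the asymptotic theory of variations of Hodge structure.

Another line of work assumes only the curvature bound. A Hermitian holomorphic bundle on the complement of the divisor is {\em acceptable} if its curvature is bounded with respect to the Poincar\'e metric. By Cornalba--Griffiths \cite{CG}, Simpson \cite{S1,S2} and Mochizuki \cite[Chapter 21]{M3}, such a bundle extends as a parabolic bundle with real weights. This leads to the following question.
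\begin{quote}
{\em Do the Chern forms of every acceptable bundle represent the parabolic Chern classes of its extension?}
\end{quote}
The answer is known to be positive for the first Chern class \cite{S2,M3}. In degree two the formula is proved for specially constructed metrics \cite{M1,JL}. In all degrees it is proved for metrics which become smooth on a ramified cover \cite{BP}.

More recently, Chern--Weil formulas for positively curved singular metrics have been obtained by pluripotential theory \cite{LRRS,BBHJ,X}. The closest to this paper is that of Xia \cite{X}. It starts from a bundle which is already extended, assumes a full mass or $\mathcal I$-goodness condition on the projectivized bundle, and takes values on the Riemann--Zariski space in the latter case. For weights zero, once the extension and its norm estimate are known, our formula is close to what that theory gives. As far as we know, the question has not been answered for general acceptable bundles.

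In this paper we answer it affirmatively, and we determine how far the Poincar\'e bound can be relaxed. The difficulty is that the metric is known only up to unbounded factors, and these factors destroy the usual estimate of the transgression form. We never estimate that form. We integrate positive forms over the open part only, and we show that the divisor carries no mass. There are three steps.

\subsection{Local extension}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$. Let $D=D_1+\dots+D_m$ be a simple normal crossing divisor, and put $U=X\setminus D$. Let $\psi\le0$ be an $\omega$-plurisubharmonic function on $X$, smooth on $U$, such that
$$\Omega=\omega+dd^c\psi$$
is a K\"ahler form on $U$. A Hermitian holomorphic bundle $(E,h)$ of rank $r$ on $U$ is called {\em $\Omega$-bounded} if its curvature satisfies $\sup_U|F_h|_{h,\Omega}<\infty$. No extension of $E$ is assumed.

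Let $s_i$ be the canonical section of $\OO(D_i)$. For a constant $K$ and $a\in\R^m$, let $\E_a$ be the sheaf on $X$ of holomorphic sections $v$ of $E$ for which
$$|v|_h^2\,e^{K\psi}\prod_i|s_i|^{2a_i}\quad\text{is locally bounded on }X.$$
Parabolic bundles and split frames are recalled in \S\ref{s:par}. In Section \ref{s:local} we prove

\begin{theorem}\label{t:ext}
Suppose that all Lelong numbers of $\psi$ vanish, and let $(E,h)$ be $\Omega$-bounded. For $K$ large, the sheaves $\E_a$ do not depend on $K$ and form a parabolic bundle $\E_*$. Near every point of $X$ there is a split frame $v_1,\dots,v_r$, with weights $b_1,\dots,b_r$, such that
\begin{equation}\label{e:norm}
C^{-1}e^{K\psi}\sum_k|c_k|^2|z|^{-2b_k}\le\Big|\sum_kc_kv_k\Big|_h^2\le Ce^{-K\psi}\sum_k|c_k|^2|z|^{-2b_k}
\end{equation}
for all $c\in\mathbb C^r$.
\end{theorem}

For the Poincar\'e metric this is Mochizuki's prolongation theorem with its weak norm estimate. We take from his work and Simpson's the use of equivariant sections on ramified covers, but we do not use their theorems.

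\subsection{Orbifold approximation}

The parabolic Chern character is given by the formula of Iyer and Simpson \cite[Theorem 5.8]{IS}, which makes sense for real weights:
\begin{equation}\label{e:IS}
\ch(\E_*)=\frac{\int_{[0,1]^m}e^{-\sum a_i[D_i]}\ch(\E_a)\,da}{\int_{[0,1]^m}e^{-\sum a_i[D_i]}\,da}\in H^*(X,\R).
\end{equation}
An invariant polynomial $P$ is a polynomial in the components of $\ch$, so it defines a class $P(\E_*)$.

In Section \ref{s:orb} we round the weights up to multiples of $1/N$. This gives orbifold bundles $V_N$ with $\ch(V_N)\to\ch(\E_*)$. We equip them with smooth metrics whose curvature has a lower bound independent of $N$.

\subsection{The Chern--Weil formula}

One always has $\int_U\Omega^n\le\int_X\omega^n$. We say that $\Omega$ has {\em full volume} if equality holds. In this case $\psi$ has zero Lelong numbers \cite{GZ}, so Theorem \ref{t:ext} applies. In Sections \ref{s:est} and \ref{s:CW} we prove

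\begin{theorem}\label{t:CW}
Suppose that $\Omega$ has full volume, and let $(E,h)$ be $\Omega$-bounded. For every invariant polynomial $P$, the Chern--Weil form $P(E,h)$ is integrable on $X$ and defines a closed current, and
$$[P(E,h)]=P(\E_*)\quad\text{in }H^*(X,\mathbb C).$$
\end{theorem}

Full volume cannot be dropped. Among the forms $\Omega$ of Theorem \ref{t:ext} with rational class $[\omega]$, it is also necessary for this conclusion (Remark \ref{r:nec}).

For $0<\delta\le1$, let $\omega_\delta$ be a metric on $U$ which, in charts with $D=\{z_1\cdots z_p=0\}$, is comparable to
$$\sum_{i\le p}\frac{|dz_i|^2}{|z_i|^2\,\big|\log|z_i|\big|^{1+\delta}}+\sum_{i>p}|dz_i|^2 .$$
Thus $\omega_1$ is the Poincar\'e metric.

\begin{theorem}\label{t:acc}
Suppose that the curvature of $(E,h)$ is bounded with respect to $\omega_\delta$ for some $0<\delta\le 1$. This holds in particular if $(E,h)$ is acceptable. Then the sheaves
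$$\E_a=\Big\{v\ :\ |v|_h=O\Big(\prod_i|s_i|^{-a_i-\varepsilon}\Big)\text{ locally, for all }\varepsilon>0\Big\}$$
form a parabolic bundle, and $[P(E,h)]=P(\E_*)$ for every invariant polynomial $P$. The statement is false for $\delta=0$.
\end{theorem}

Applications are given in Section \ref{s:app}.

\section{Preliminary}

\subsection{Notation}

We normalize $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, and write psh for plurisubharmonic. Choose smooth metrics on the $\OO(D_i)$ such that $\ell_i=-\log|s_i|^2\ge1$, and put
$$\ell=\sum_i\ell_i,\qquad\theta=dd^c\ell .$$
Then $\ell$ is a proper function on $U$, and $\theta$ extends smoothly to $X$. Fix $A$ with $\pm\theta\le A\omega$.

A {\em chart} is a unit polydisc $W\subset X$ in which, after renumbering, $D_i=\{z_i=0\}$ for $i\le p$, and which meets no other component of $D$. For $b\in\R^p$ we write $|z|^b=\prod_{i\le p}|z_i|^{b_i}$, and similarly $z^j$ for $j\in\Z^p$. Floors, ceilings and inequalities of vectors are taken componentwise. The order of a meromorphic function along $D_i$ is denoted by $\ord_i$.

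\subsection{Parabolic bundles}\label{s:par}

\begin{definition}
A {\em parabolic bundle} extending $E$ is a family $(\E_a)_{a\in\R^m}$ of extensions of $E$ to $X$ with the following property. Each point has a chart $W$, a holomorphic frame $v_1,\dots,v_r$ of $E$ on $W\setminus D$, and vectors $b_1,\dots,b_r\in\R^p$ such that
\begin{equation}\label{e:split}
\E_a|_W=\bigoplus_k\OO_W\cdot z^{-\lfloor a-b_k\rfloor}v_k\qquad\text{for all }a .
\end{equation}
We call $(v_k)$ a {\em split frame} with {\em weights} $(b_k)$.
\end{definition}

These are the locally abelian parabolic bundles of \cite{IS}. Along each $D_i$ only finitely many weights occur modulo $\Z$. Hence $a\mapsto\ch(\E_a)$ is a step function on $[0,1]^m$.

\subsection{Some known results}

We use the following facts. The book \cite{D1} is a general reference for (b)--(d).
\begin{itemize}
\item[(a)] (Ohsawa--Takegoshi \cite{OT}; see \cite{GuZ} for vector bundles.) Let $G$ be a pseudoconvex domain in the unit polydisc of $\mathbb C^n$, and let $F$ be a Nakano semipositive bundle on $G$. Every $e\in F_y$ extends to a holomorphic section $v$ with $\int_G|v|^2\le C_n|e|^2$.
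\item[(b)] (Skoda.) If a psh function $\varphi$ has zero Lelong numbers, then $e^{-c\varphi}$ is locally integrable for every $c>0$.
\item[(c)] (Siu.) If $f$ is psh on a chart, with generic Lelong number $\lambda_i$ along $D_i$, then $dd^cf\ge\sum\lambda_i[D_i]$.
\item[(d)] (Skoda--El Mir.) The extension by zero of a closed positive current on $U$ of finite mass is closed on $X$.
\item[(e)] (Mourougane \cite{Mo}; see also \cite{Di}.) Let $\PP(E)\to U$ be the bundle of lines in $E^\vee$, and let $\alpha(h)=dd^c\log|\xi|_h^2$ be the Chern form of $\OO(1)$. The fibre integral of $\alpha(h)^{r-1+k}$ equals pointwise the Segre form $s_k(E,h)$, where $\sum_ks_k(E,h)=c(E^\vee,h)^{-1}$.
\end{itemize}
For a closed real $(1,1)$-form $\gamma$ on $U$, the inequality $\alpha(h)\ge-\gamma$ on $\PP(E)$ is equivalent to $\frac{\sqrt{-1}}{2\pi}F_h\ge-\gamma\otimes\mathrm{Id}$ in the sense of Griffiths. Pull-backs of forms from the base are not indicated.

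\section{Local extension}\label{s:local}

In this section we prove Theorem \ref{t:ext}. Fix a chart $W$ centred at a point of $D$, so small that $\omega=dd^c\psi_0$ near $\overline W$ with $\psi_0\le0$ smooth. Put
$$\varphi=K(\psi+\psi_0).$$
This is a psh function with $\varphi\le0$ and zero Lelong numbers, and $dd^c\varphi=K\Omega$ on $W\setminus D$.

Since $(E,h)$ is $\Omega$-bounded, we may fix $K$, independently of the chart, so large that the metrics $|\cdot|_h^2e^{-\varphi}$ on $E$ and on $E^\vee$ are both Nakano semipositive. Their duals are then Griffiths seminegative. Therefore
\begin{equation}\label{e:psh}
\log|v|_h^2+\varphi\ \text{ is psh on }W\setminus D\text{ for every holomorphic section $v$ of $E$ or of $E^\vee$.}
\end{equation}

\subsection{Orders of growth}

A germ at $0$ of a section $v$ of $E$ or $E^\vee$, defined off $D$, is {\em moderate} if $|v|_h^2e^\varphi|z|^{2a}$ is bounded near $0$ for some $a$.

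\begin{lemma}\label{l:order}
For every moderate $v\ne0$ there is a vector $o(v)\in\R^p$ such that $|v|_h^2e^\varphi|z|^{2a}$ is bounded near $0$ if and only if $a\ge o(v)$.
\end{lemma}

\begin{proof}
Put $f_a=\log(|v|_h^2e^\varphi|z|^{2a})$, and choose $c$ with $f_c$ bounded above. By \eqref{e:psh}, $f_c$ extends across $D$ as a psh function. Let $\lambda_i$ be its generic Lelong number along $D_i$, and put $o(v)=c-\lambda$. By (c), $f_{o(v)}$ extends as a psh function, so it is bounded above near $0$. Conversely, if $f_a$ is bounded above, it extends as a psh function. Its generic Lelong number along $D_i$ is $a_i-o_i(v)$, which must be nonnegative.
\end{proof}

\begin{lemma}\label{l:fn}
Let $f$ be holomorphic off $D$ near a point of $W$, and suppose that $|f|^2\le Ce^{-c\varphi}|z|^{-2a}$ for some $c>0$. Then $f$ is meromorphic, and $\ord_if\ge-a_i$ for every $D_i$ through that point.
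\end{lemma}

\begin{proof}
By (b), $|f|^{2M}|z|^{2Ma}$ is locally integrable for every integer $M\geq1$. Taking $M=1$, we see that $z^jf$ is locally square integrable for $j\ge a$, hence holomorphic. For general $M$ we get $M(\ord_if+a_i)>-1$. Let $M\to\infty$.
\end{proof}

In particular, if $v$ and $\xi$ are nonzero moderate sections of $E$ and $E^\vee$, then $\xi(v)$ is meromorphic and
\begin{equation}\label{e:pair}
-\ord_i\xi(v)\le o_i(v)+o_i(\xi).
\end{equation}

\subsection{Almost split frames}

\begin{lemma}\label{l:almost}
For every $\varepsilon>0$ there is a frame $v_1,\dots,v_r$ of $E$ on a neighbourhood of $0$ with $D$ removed, with dual frame $v^1,\dots,v^r$, such that all $v_k$ and $v^k$ are moderate and
$$o_i(v_k)+o_i(v^k)\le\varepsilon\qquad\text{for all }i,k .$$
\end{lemma}

\begin{proof}
Fix an integer $N>2rp$ with $2r(p+1)/N\le\varepsilon$. Let $q:\widetilde W\to W$ be the cover of unit polydiscs given by $z_i=w_i^N$ for $i\le p$ and $z_i=w_i$ for $i>p$. Its Galois group is $\mu_N^p$. Put $\rho=|w_1\cdots w_p|$ and $G=\{\rho\neq0\}\subset\widetilde W$. In Steps 1 and 2 the constants may depend on $N$, but not on the parameter $t$.

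\medskip\noindent
{\bf Step 1. Sections with prescribed values.}
For small $t>0$, choose a point $x$ at which $\varphi$ attains its maximum over the closed polydisc of radius $t$. By the maximum principle we can take $|x_i|=t$ for all $i$. Since the Lelong number of $\varphi$ at $0$ vanishes,
$$\Lambda:=e^{-\varphi(x)}=t^{-o(1)}\qquad(t\to0).$$
Choose $y\in G$ over $x$. Apply (a) to an orthonormal basis of $E_x$ and to its dual basis. We get sections $\sigma_k$ of $q^*E$ and $\xi_l$ of $q^*E^\vee$ on $G$ with $\det(\xi_l(\sigma_k))(y)=1$ and
\begin{equation}\label{e:L2}
\int_G|\sigma_k|_h^2e^{-\varphi}\le C\Lambda,\qquad\int_G|\xi_l|_h^2e^{-\varphi}\le C\Lambda .
\end{equation}

Decompose these $2r$ sections into eigensections of $\mu_N^p$. The components still satisfy \eqref{e:L2}, because the norms are invariant. The determinant is linear in each section. So, after replacing each section by one of its $N^p$ components, we may assume that all $\sigma_k$ and $\xi_l$ are eigensections and that
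$$|\Delta(y)|\ge N^{-2rp},\qquad\text{where }\Delta=\det(\xi_l(\sigma_k)).$$

Since $\varphi\le0$, \eqref{e:L2} bounds the integrals of the psh functions $|\sigma_k|_h^2e^\varphi$, $|\xi_l|_h^2e^\varphi$ and $|\xi_l(\sigma_k)|$ by $C\Lambda$. Apply the mean value inequality on the polydisc centred at $w$ with radii $|w_i|/2$ for $i\le p$ and $1/4$ for $i>p$. At the points of $G$ with all $|w_i|\le1/2$ we obtain
\begin{equation}\label{e:pt}
|\sigma_k|_h^2e^\varphi+|\xi_l|_h^2e^\varphi+|\xi_l(\sigma_k)|\le C\Lambda\rho^{-2}.
\end{equation}

\medskip\noindent
{\bf Step 2. The determinant.}
The function $\Delta$ is an eigenfunction of $\mu_N^p$, and $|\Delta|\le C\Lambda^r\rho^{-2r}$. Its Laurent expansion therefore gives
$$\Delta=w^Jg(z),\qquad-2r\le J_i<N-2r,$$
with $g$ holomorphic on $W$. By the maximum principle, $|g|\le C\Lambda^r$ on a polydisc which does not depend on $t$. Evaluating at $y$ gives
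\begin{equation}\label{e:det}
N^{-2rp}\le t^{(J_1+\dots+J_p)/N}\,|g(x)|.
\end{equation}
If $g(0)=0$, the Schwarz lemma bounds the right side by $C\Lambda^rt^{1-2rp/N}$. If $\sum J_i\ge1$, it is bounded by $C\Lambda^rt^{1/N}$. Both bounds tend to zero with $t$.

Fix $t$ so small that both cases are excluded. Then $g(0)\ne0$ and $\sum J_i\le0$, so that $J_i\le2rp$ for all $i$. Consequently $|\Delta|\ge c\rho^{2rp}$ near $0$, with $c>0$.

\medskip\noindent
{\bf Step 3. Descent.}
Near $0$ and off $\{\rho=0\}$, the $\sigma_k$ form a frame. The dual frame $(\sigma^k)$ is obtained from $(\xi_l)$ by inverting the matrix $(\xi_l(\sigma_k))$. By Cramer's rule, \eqref{e:pt} and Step 2,
$$|\sigma_k|_he^{\varphi/2}\le C\rho^{-1},\qquad|\sigma^k|_he^{\varphi/2}\le C\rho^{-(2r-1+2rp)}.$$
Write $\sigma_k=w^{j_k}q^*v_k$, where $j_k\in\Z^p$ and $v_k$ is a section of $E$. Then $q^*v^k=w^{j_k}\sigma^k$. Hence $v_k$ and $v^k$ are moderate, with
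$$o_i(v_k)\le\frac{j_{ki}+1}{N},\qquad o_i(v^k)\le\frac{2r-1+2rp-j_{ki}}{N}.$$
The sum of these bounds is $2r(p+1)/N\le\varepsilon$.
\end{proof}

\subsection{Split frames}

\begin{lemma}\label{l:exact}
Lemma \ref{l:almost} holds with $o(v_k)+o(v^k)=0$ for all $k$.
\end{lemma}

\begin{proof}
Fix $i$, and take a frame as in Lemma \ref{l:almost}. Write a moderate section $v\ne0$ as $\sum f_kv_k$, with $f_k=v^k(v)$ meromorphic. The triangle inequality and \eqref{e:pair} give
$$o_i(v)\le\max_k\big(o_i(v_k)-\ord_if_k\big)\le o_i(v)+\varepsilon .$$
So the image in $\R/\Z$ of the set of all values $o_i(v)$ is covered by $r$ arcs of length $\varepsilon$. This set does not depend on $\varepsilon$, so the image has at most $r$ elements. The same holds for $E^\vee$.

It follows that all sums $o_i(v)+o_i(\xi)$ lie in a closed discrete subset of $\R$ which does not depend on $\varepsilon$. By \eqref{e:pair}, $0\le o_i(v_k)+o_i(v^k)\le\varepsilon$. For $\varepsilon$ small this forces the sum to vanish, for all $i$ and $k$.
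\end{proof}

\noindent{\bf Proof of Theorem \ref{t:ext}.}
Take the frame of Lemma \ref{l:exact} and put $b_k=o(v_k)$. By Lemma \ref{l:order}, on a smaller chart,
$$|v_k|_h^2\le Ce^{-\varphi}|z|^{-2b_k},\qquad|v^k|_h^2\le Ce^{-\varphi}|z|^{2b_k}.$$
Since $\varphi-K\psi$ is bounded, the first inequality gives the upper bound in \eqref{e:norm}, and the second gives the lower bound.

Let $v=\sum f_kv_k$ be a section near any point of this chart. If $v\in\E_a$, the lower bound and Lemma \ref{l:fn} show that $f_k$ is meromorphic with $\ord_if_k\ge b_{ki}-a_i$. This means that $f_k\in\OO\cdot z^{-\lfloor a-b_k\rfloor}$. The converse follows from the upper bound. This proves \eqref{e:split}. The same argument, with the same frame, applies when $\E_a$ is defined using a larger constant than $K$. \hfill$\Box$

\section{Orbifold approximation}\label{s:orb}

Let $X_N$ be the orbifold obtained from $X$ by taking the $N$-th root of each $D_i$. Its charts are the covers $q:\widetilde W\to W$ above. Let $\widetilde D_i$ be the divisor $\{w_i=0\}$. We identify $H^*(X_N,\R)$ with $H^*(X,\R)$, so that $[\widetilde D_i]=[D_i]/N$.

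\subsection{The bundles $V_N$}

We use the correspondence between parabolic and orbifold bundles \cite{B,IS} in the following explicit form. To a split frame we associate the sections
$$e_k=w^{\lceil Nb_k\rceil}q^*v_k .$$

Let $(v'_l,b'_l)$ be another split frame near the same point. Changing the coordinates, or discarding components of $D$ which miss the point, only multiplies the $e_k$ by units. The moduli of these units are bounded above and below independently of $N$. So we may use the same coordinates for both frames. By \eqref{e:split},
$$v'_l=\sum_kf_{lk}\,z^{-\lfloor b'_l-b_k\rfloor}v_k$$
with $f_{lk}$ holomorphic. Hence
\begin{equation}\label{e:trans}
e'_l=\sum_kf_{lk}\,w^{c_{lk}}e_k,\qquad c_{lk}=\big\lceil N(b'_l-\lfloor b'_l-b_k\rfloor)\big\rceil-\lceil Nb_k\rceil\ge0 .
\end{equation}
The same holds with the two frames exchanged. So the $e_k$ are the local frames of an orbifold vector bundle $V_N$ on $X_N$ which extends $E$. Moreover the transition matrices are locally bounded, uniformly in $N$.

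The identity in the next lemma is due to Iyer and Simpson in the algebraic case. We include a proof which applies to our $X$.

\begin{lemma}\label{l:ch}
With $j$ running over $\{0,\dots,N-1\}^m$,
$$\ch(V_N)\cdot\sum_je^{-\sum j_i[D_i]/N}=\sum_je^{-\sum j_i[D_i]/N}\ch(\E_{j/N}).$$
Consequently $\ch(V_N)\to\ch(\E_*)$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Let $F_j$ be the pull-back of $\E_{j/N}$ to $X_N$, twisted by $\OO(-\sum j_i\widetilde D_i)$. It is the subsheaf of $V_N$ with local frame $w^{c_k(j)}e_k$, where $c_k(j)_i\in\{0,\dots,N-1\}$ is the residue of $j_i-\lceil Nb_{ki}\rceil$ modulo $N$.

Consider two subsheaves $F,F'$ of $V_N$ which have local frames of the form $w^{c_k}e_k$ and which agree outside $\widetilde D_i$. Then $F+F'$ and $F\cap F'$ have the same form. Their exponents of $w_i$ are the minima and the maxima of those of $F$ and $F'$. The exact sequence of vector bundles
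$$0\to F\cap F'\to F\oplus F'\to F+F'\to0$$
shows that replacing $(F,F')$ by $(F+F',F\cap F')$ preserves the sum of the Chern characters.

Fix $j_2,\dots,j_m$. For each $k$, the exponents $c_k(j)_1$ run through a permutation of $0,\dots,N-1$ as $j_1$ varies. Make $N$ successive passes through the list of these $N$ sheaves, applying the replacement to each adjacent pair. This sorts the exponents of $w_1$, for all $k$ and in all charts at once, and does not change the other exponents.

Repeat this for $i=2,\dots,m$. The family $(F_j)$ is turned into the family $V_N(-\sum j_i\widetilde D_i)$, which proves the identity. After division by $N^m$, its two sums are Riemann sums for the integrals in \eqref{e:IS}.
\end{proof}

\subsection{A metric on $V_N$}

Cover $X$ by finitely many charts $W_\lambda$ with split frames $(v_{\lambda k},b_{\lambda k})$ satisfying \eqref{e:norm}. Choose smooth functions $\tau_\lambda$ with compact support in $W_\lambda$ and $\sum\tau_\lambda^2=1$. For $0\neq\xi\in E^\vee$ put
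$$\Phi_\lambda(\xi)=\log\sum_k|\xi(v_{\lambda k})|^2|z|^{2\lceil Nb_{\lambda k}\rceil/N},\qquad\Phi=\log\sum_\lambda\tau_\lambda^2e^{\Phi_\lambda}.$$
Let $h_N$ be the Hermitian metric on $E$ whose dual is $|\xi|^2_{h_N}=e^{\Phi(\xi)}$. Since $e^{\Phi_\lambda}=\sum_k|\xi(e_{\lambda k})|^2$, this is a smooth metric on the orbifold bundle $V_N$.

\begin{lemma}\label{l:metric}
\begin{itemize}
\item[(1)] There is a constant $A'$, independent of $N$, such that $\alpha(h_N)\ge-A'\omega$.
\item[(2)] The function $u_N=\log(|\xi|^2_{h_N}/|\xi|_h^2)$ on $\PP(E)$ satisfies
$$dd^cu_N=\alpha(h_N)-\alpha(h),\qquad|u_N|\le-K\psi+\ell/N+C_N .$$
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{e:trans}, $|\Phi_\lambda-\Phi_\mu|\le C$ over $\operatorname{supp}\tau_\lambda\cap\operatorname{supp}\tau_\mu$, with $C$ independent of $N$. Hence $|\Phi-\Phi_\lambda|\le C$ over $\operatorname{supp}\tau_\lambda$. Together with \eqref{e:norm} and $0\le\lceil Nb\rceil/N-b\le1/N$, this proves (2).

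For (1) we use the gluing argument of Demailly \cite{D2}. Each $\Phi_\lambda$ is psh over $W_\lambda\setminus D$. At a point which does not lie over the boundary of any set $\{\tau_\lambda\ne0\}$, the convexity of $\log\sum e^{x_\lambda}$ gives
$$dd^c\Phi\ge\sum_{\tau_\lambda\ne0}\tau_\lambda^2e^{\Phi_\lambda-\Phi}\,dd^c(\Phi_\lambda+\log\tau_\lambda^2)\ge\sum_{\tau_\lambda\ne0}2e^{\Phi_\lambda-\Phi}\big(\tau_\lambda\,dd^c\tau_\lambda-d\tau_\lambda\wedge d^c\tau_\lambda\big).$$
The right side is at least $-A'\omega$. Such points are dense, so (1) follows by continuity.
\end{proof}

\section{Estimates near the divisor}\label{s:est}

\subsection{A comparison lemma}

The following is an elementary case of the monotonicity of non-pluripolar products \cite{BEGZ}.

\begin{lemma}\label{l:comp}
Let $Z\to U$ be a proper holomorphic map from a complex manifold of dimension $d$. Let $S$ be a smooth closed positive $(d-1,d-1)$-form on $Z$ with $\int_Z\omega\wedge S<\infty$. Let $\beta$ and $\beta'=\beta+dd^cu$ be smooth closed semipositive $(1,1)$-forms, where $u$ is smooth and bounded above. Then
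$$\int_Z\beta'\wedge S\le\int_Z\beta\wedge S .$$
\end{lemma}

\begin{proof}
Choose a smooth convex function $g$ on $\R$ with $g=0$ on $[3,\infty)$, $g''=1$ on $[1,2]$ and $|g'|\le3$. The function $Rg(\ell/R)$ has compact support on $Z$, so $\int_Zdd^c\big(Rg(\ell/R)\big)\wedge S=0$. Expanding, we find
\begin{equation}\label{e:flux}
\int_{\{R\le\ell\le2R\}}d\ell\wedge d^c\ell\wedge S\le3AR\int_Z\omega\wedge S .
\end{equation}
Let $\chi$ be a smooth nonincreasing function, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\chi_R=\chi(\ell/R)$. Then
$$dd^c\chi_R=R^{-1}\chi'(\ell/R)\,\theta+R^{-2}\chi''(\ell/R)\,d\ell\wedge d^c\ell .$$
By \eqref{e:flux}, $\int_Z|dd^c\chi_R\wedge S|=O(1/R)$.

\medskip\noindent
{\bf Case 1.} $u$ is bounded. By the Stokes theorem,
$$\int_Z\chi_R(\beta'-\beta)\wedge S=\int_Zu\,dd^c\chi_R\wedge S=O(1/R).$$
Monotone convergence gives $\int_Z\beta'\wedge S=\int_Z\beta\wedge S$.

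\medskip\noindent
{\bf Case 2.} $u$ is only bounded above. Choose smooth convex functions $f_j$, bounded below, with $0\le f_j'\le1$ and $f_j(x)=x$ for $x\ge-j$. Then
$$\beta_j:=\beta+dd^cf_j(u)=(1-f_j'(u))\beta+f_j'(u)\beta'+f_j''(u)\,du\wedge d^cu\ge0 .$$
By Case 1, $\int_Z\beta_j\wedge S=\int_Z\beta\wedge S$. Since $\beta_j=\beta'$ on $\{u>-j\}$, the lemma follows on letting $j\to\infty$.
\end{proof}

\subsection{Consequences of full volume}

Apply Lemma \ref{l:comp} with $Z=U$ and $u=\psi$. By induction on $j$, the numbers
$$m_j=\int_U\Omega^j\wedge\omega^{n-j}$$
are finite and nonincreasing. So $\widehat\omega=\omega+\Omega$ has finite volume. If $\Omega$ has full volume, all the $m_j$ are equal.

\begin{lemma}\label{l:full}
Suppose that $\Omega$ has full volume. Let $S$ be a smooth closed positive $(n-1,n-1)$-form on $U$ which is bounded with respect to $\widehat\omega$. Then $\int_U\Omega\wedge S=\int_U\omega\wedge S$.
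\end{lemma}

\begin{proof}
Put $L(S)=\int_U(\omega-\Omega)\wedge S$. By Lemma \ref{l:comp}, $L\ge0$ on all forms as in the statement. Since the $m_j$ are equal, $L(\widehat\omega^{n-1})=0$. For $C$ large the form $C\widehat\omega^{n-1}-S$ is also closed and positive. So the two nonnegative numbers $L(S)$ and $L(C\widehat\omega^{n-1}-S)$ have sum zero.
\end{proof}

\section{The Chern--Weil formula}\label{s:CW}

In this section we prove Theorem \ref{t:CW}. Every invariant polynomial is a polynomial in the Segre classes. So it suffices to consider
$$P=s_{k_1}\cdots s_{k_\nu},\qquad1\le k=k_1+\dots+k_\nu\le n .$$

\subsection{The convergence of the integrals}

The closed real form $P(E,h)$ is bounded with respect to $\widehat\omega$. For $C$ large, both $P(E,h)+C\widehat\omega^k$ and $C\widehat\omega^k$ are closed positive forms on $U$. They have finite mass, because $\omega\le\widehat\omega$ and $\widehat\omega$ has finite volume. Hence $P(E,h)$ is integrable on $X$. By (d) it defines a closed current.

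\subsection{The cohomology class}

The classes $[P(E,h)]$ and $P(\E_*)$ are of type $(k,k)$. By Hodge theory it suffices to compare their pairings with a smooth closed real $(n-k,n-k)$-form $\eta$ on $X$. Such a form becomes strongly positive after adding a multiple of $\omega^{n-k}$. So we may assume that $\eta$ is strongly positive.

Let $\pi:Z\to U$ be the fibre product of $\nu$ copies of $\PP(E)$, and put $e=\nu(r-1)+k$. Let $\alpha_j$ and $\alpha_{N,j}$ be the pull-backs of $\alpha(h)$ and $\alpha(h_N)$ from the $j$-th copy. By (e),
\begin{equation}\label{e:push}
P(E,h)=\pi_*\prod_j\alpha_j^{r-1+k_j},\qquad P(E,h_N)=\pi_*\prod_j\alpha_{N,j}^{r-1+k_j}.
\end{equation}
By the curvature bound and Lemma \ref{l:metric}(1), there is a constant $A''$, independent of $N$, such that the closed forms
$$\beta_j=\alpha_j+A''\widehat\omega,\qquad\beta_{N,j}=\alpha_{N,j}+A''\widehat\omega$$
are semipositive.

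A {\em monomial} is a product of forms taken from $\omega,\Omega,\beta_j,\beta_{N,j}$. For a monomial $B$, let $B^0$ be obtained by replacing each $\beta_{N,j}$ with $\beta_j$. If $B$ has $e$ factors, put
$$I(B)=\int_ZB\wedge\eta\in[0,\infty].$$

\begin{lemma}\label{l:main}
For every monomial $B$ with $e$ factors, $I(B^0)$ is finite and $I(B)=I(B^0)+O(1/N)$.
\end{lemma}

\begin{proof}
By (e), for any monomial $B$ the form $\pi_*(B^0\wedge\eta)$ is a polynomial in $\omega$, $\Omega$, $\eta$ and the Segre forms of $h$. So it is bounded with respect to $\widehat\omega$. It is also closed and positive. This shows that $I(B^0)<\infty$ when $B$ has $e$ factors. For a monomial $T$ with $e-1$ factors, Lemma \ref{l:full} gives
\begin{equation}\label{e:base}
I(\omega\wedge T^0)=I(\Omega\wedge T^0).
\end{equation}

We use induction on the number of factors of $B$ of the form $\beta_{N,j}$. If there are none, there is nothing to prove. Otherwise write $B=\beta_{N,j}\wedge T$. The induction hypothesis applies to $\beta_j\wedge T$, $\omega\wedge T$ and $\Omega\wedge T$. With \eqref{e:base} it gives
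\begin{equation}\label{e:ind}
I(\omega\wedge T)=O(1),\qquad I(\omega\wedge T)-I(\Omega\wedge T)=O(1/N).
\end{equation}

Pull back $u_N$ from the $j$-th copy of $\PP(E)$. By Lemma \ref{l:metric}(2), the function $u=u_N+K\psi-\ell/N$ is bounded above, and
$$\beta_{N,j}+K\Omega+\frac{A\omega-\theta}{N}=\beta_j+\Big(K+\frac AN\Big)\omega+dd^cu .$$
Recall that $A\omega-\theta\ge0$. Lemma \ref{l:comp}, with $S=T\wedge\eta$, yields
$$I(\beta_{N,j}\wedge T)+K\,I(\Omega\wedge T)\le I(\beta_j\wedge T)+\Big(K+\frac AN\Big)I(\omega\wedge T).$$
The function $-u_N+K\psi-\ell/N$ is also bounded above. It gives the same inequality with $\beta_j$ and $\beta_{N,j}$ exchanged. Therefore
$$|I(B)-I(\beta_j\wedge T)|\le K\big(I(\omega\wedge T)-I(\Omega\wedge T)\big)+\frac AN\,I(\omega\wedge T).$$
The right side is $O(1/N)$ by \eqref{e:ind}. Finally $I(\beta_j\wedge T)=I(B^0)+O(1/N)$ by the induction hypothesis.
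\end{proof}

\noindent{\bf Proof of Theorem \ref{t:CW}.}
Substitute $\alpha_j=\beta_j-A''\widehat\omega$ and $\alpha_{N,j}=\beta_{N,j}-A''\widehat\omega$ in \eqref{e:push}, and expand into monomials. The coefficients do not depend on $N$. Lemma \ref{l:main} gives
$$\int_UP(E,h)\wedge\eta=\int_UP(E,h_N)\wedge\eta+O(1/N).$$
The metric $h_N$ is smooth on $V_N$. By the usual Chern--Weil theory on the compact orbifold $X_N$, the integral on the right equals $\langle P(V_N)\cup[\eta],[X]\rangle$. By Lemma \ref{l:ch} it tends to $\langle P(\E_*)\cup[\eta],[X]\rangle$. \hfill$\Box$

\section{Applications and examples}\label{s:app}

\subsection{Acceptable bundles}

\noindent{\bf Proof of Theorem \ref{t:acc}.}
Take
$$\psi=-c\sum_i\ell_i^{1-\delta}\quad(0<\delta<1),\qquad\psi=-c\sum_i\log\ell_i\quad(\delta=1).$$
For a function $f$ of one variable, $dd^cf(\ell_i)=f''(\ell_i)\,d\ell_i\wedge d^c\ell_i+f'(\ell_i)\,dd^c\ell_i$. It follows that, for $c>0$ small, $\Omega$ is a K\"ahler form on $U$ comparable to $\omega_\delta$. Moreover, for every $\varepsilon>0$,
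\begin{equation}\label{e:small}
\psi\ge-\varepsilon\ell-C_\varepsilon .
\end{equation}

We check that $\Omega$ has full volume. The function $u=-\psi-\varepsilon\ell$ is bounded above, and
$$\omega+\varepsilon(A\omega-\theta)=\Omega+\varepsilon A\omega+dd^cu .$$
Lemma \ref{l:comp}, with $S=\Omega^j\wedge\omega^{n-j-1}$, gives $m_j\le m_{j+1}+\varepsilon Am_j$. Letting $\varepsilon\to0$, we see that all the $m_j$ are equal.

So Theorems \ref{t:ext} and \ref{t:CW} apply. By \eqref{e:norm} and \eqref{e:small}, the sheaves $\E_a$ are those described in the statement.

For $\delta=0$, take the trivial line bundle on a punctured curve, with $|1|_h^2=e^{-y\log y}$ near the puncture, where $y=-\log|z|^2$. Its Chern form there is $y^{-1}dy\wedge d^cy$. This form is bounded with respect to $\omega_0$, but it is not integrable. \hfill$\Box$

\begin{corollary}
Under the hypotheses of Theorem \ref{t:CW} or \ref{t:acc}, each Chern number
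$$\int_Uc_{k_1}(E,h)\wedge\dots\wedge c_{k_\nu}(E,h)$$
is a polynomial with rational coefficients in the weights of $\E_*$. It is rational if the weights are rational, and it is an integer if they are integers.
\end{corollary}

\begin{proof}
In \eqref{e:IS}, the function $\ch(\E_a)$ takes rational values on boxes whose vertices are given by the weights modulo $\Z$. If the weights are integers, then $\ch(\E_*)=\ch(\E_0)$.
\end{proof}

The next corollary removes the assumption on the monodromy from the formula of \cite{CKS,K}.

\begin{corollary}
For a polarized complex variation of Hodge structure on $U$ with arbitrary local monodromy, the Chern--Weil forms of each Hodge bundle represent the characteristic classes of its parabolic prolongation.
\end{corollary}

\begin{proof}
The direct sum of the Hodge bundles is a tame harmonic bundle, so it is acceptable \cite[Chapter 8]{M2}. Each Hodge bundle is an orthogonal holomorphic summand, so it is acceptable too. Apply Theorem \ref{t:acc}.
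\end{proof}

\subsection{The volume condition}

\begin{remark}\label{r:nec}
Suppose that $\psi$ has zero Lelong numbers, and that a positive multiple $M\omega$ is the Chern form of a smooth Hermitian line bundle $(L,h_L)$ on $X$. The metric $h_Le^{-M\psi}$ on $L|_U$ has Chern form $M\Omega$, so it is $\Omega$-bounded. By Lemma \ref{l:fn}, its parabolic extension is $L$ with weights zero. For this bundle the Chern--Weil formula for $c_1^n$ says exactly that $\Omega$ has full volume.
\end{remark}

\begin{remark}
The formula can fail when $\psi$ has a positive Lelong number at a single point. Let $X=\PP^2$ and $D=\{z_1z_2=0\}$. Let $\omega$ be the Fubini--Study form in the hyperplane class $H$, and put
$$\omega'=dd^c\log(|z_1|^2+|z_2|^2),\qquad\Omega=\tfrac12(\omega+\omega').$$
The bundle $\OO(2)|_U$ has a metric $h$ with Chern form $2\Omega$. The current $c_1(h)$ has class $2H$, whose square is $4$. However $(\omega')^2=0$ on $U$, so $\int_Uc_1(h)^2=3$. Thus no parabolic extension has the Chern--Weil forms of $h$ as its characteristic classes.
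\end{remark}

\end{document}
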